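\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\E{{\mathcal E}}
\def\X{{\mathcal X}}
\def\Num{\operatorname{Num}}
\def\Pic{\operatorname{Pic}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title{Ulrich line bundles on a general blow--up of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $Y$ be any smooth complex projective surface and $Y_n$ its blow--up at $n$ very general points. We prove that, if $n$ is large, a positive proportion of all the polarizations of $Y_n$ carry an Ulrich line bundle. For the plane this first happens at $n=10$. There the polarizations $H$ with $K\cdot H<0$ that carry one have density zero, whereas more than $99\%$ of those with $0<K\cdot H<\sqrt{H^2/3}$ carry Ulrich line bundles, as well as slope--stable Ulrich bundles of every rank.
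\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective surface, embedded by a very ample line bundle $H$. A vector bundle $\E$ on $X$ is \emph{Ulrich} if $\E(-H)$ and $\E(-2H)$ have no cohomology. By \cite{ESW}, an Ulrich bundle of rank $r$ expresses the $r$--th power of the Chow form of $X$ as the determinant of a matrix of linear forms, so rank one is the best one can hope for. Ulrich bundles of rank two exist for all large multiples of $H$ \cite{CH}, while for $H$ itself there may be none of any rank \cite{An}. Ulrich line bundles are usually regarded as exceptional (see \cite[\S 3]{Be}). Ciliberto, Flamini and Knutsen \cite{CFK} point out that it is not known which pairs $(X,H)$ have one. They construct Ulrich line bundles on $X_n$, the blow--up of the plane at $n$ very general points, when $H$ is given by the curves of degree $m\leq 2\sqrt n$ through the points. This accounts for finitely many polarizations on each $X_n$. In a different direction, Wang and Yi \cite{WY} have recently proved the conjecture of Borisov and Nuer \cite{BN} that every polarization of an unnodal Enriques surface carries an Ulrich line bundle. On those surfaces the Ulrich condition is purely numerical. On $X_n$ with $n\geq 10$, by contrast, the cohomology of line bundles is the subject of the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture, and even less is known on blow--ups of other surfaces.

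In this paper we show that Ulrich line bundles are abundant in every birational class of surfaces. If $Y$ is any smooth projective surface and $n$ is large, they exist for a positive proportion of all the very ample classes on the blow--up of $Y$ at $n$ very general points (see Theorem \ref{thm:general}). For the plane we locate the point where this starts. Among the polarizations of $X_n$ with $K\cdot H<0$, and so among all of them if $n\leq 9$, those with an Ulrich line bundle have density zero (see Theorem \ref{thm:zero}). On $X_{10}$, in the cone $0<K\cdot H<\sqrt{H^2/3}$, they have lower density at least $1/\zeta(8)>0.995$ (see Theorem \ref{thm:ten}). The polarizations we find in this cone carry more than $(H^2)^2$ Ulrich line bundles, and slope--stable Ulrich bundles of every rank (see Corollary \ref{cor:stable}). No case of the SHGH conjecture is assumed. We do not obtain a criterion for an individual polarization, and for the plane we do not decide whether the proportion is positive for every $n>10$.

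The problem is to write $K+H$ as a sum of two line bundles without cohomology. By degeneration we control such line bundles only along families of positive codimension. These families are nevertheless large enough for their sums to have positive density, as we prove by estimating Jacobi theta series of the lattice $\mathsf E_8$. The idea of counting Ulrich line bundles by coefficients of theta series appears in \cite{WY}. The sources of the degenerations are indicated where they are used.

\section{Preliminaries}

\subsection{}
Surfaces are smooth, irreducible and projective over $\CC$, and $K$ is the canonical class. We denote by $Y_n$ the blow--up of a surface $Y$ at $n$ very general points, with exceptional curves $E_1,\ldots,E_n$, and we omit pull--backs. If $Y=\PP^2$ we write $X_n$ for $Y_n$, $L$ for the class of a line, and $(d;m_1,\ldots,m_n)$ for $dL-\sum m_iE_i$. Exponents denote repeated multiplicities.

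Throughout, $T$ is a large real parameter, and the constants implied by $O$, $\ll$, $\gg$ and $\asymp$ do not depend on it. The \emph{lower density} of $\Sigma\subset\Num(X)$ in an open ball $U\subset\Num(X)_\RR$ is
$$
\liminf_{T\to\infty}\ \frac{\#(\Sigma\cap TU)}{\#(\Num(X)\cap TU)}.
$$
We call it the \emph{density} if the limit exists.

A line bundle is \emph{acyclic} if all its cohomology vanishes. By Serre duality, $\L$ is Ulrich if and only if $\L-H$ and $K+2H-\L$ are acyclic. So the Ulrich line bundles for $H$ correspond bijectively to the ordered pairs of line bundles with
\begin{equation}\label{eq:sum}
K+H=D_1+D_2,\qquad D_1,D_2\ \text{acyclic}.
\end{equation}
The next lemma allows us to ignore very ampleness when counting.

\begin{lemma}\label{lem:va}
Let $B$ be very ample and $P$ nef on a surface $X$ of Picard number $\rho$.
\begin{itemize}
\item[(i)] If $D$ is acyclic and $D\cdot P>(K+B)\cdot P$, then $D+B$ is nef.
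\item[(ii)] The line bundles $H$ of norm $O(T)$ that satisfy \eqref{eq:sum} with $D_i\cdot P>(K+B)\cdot P$ for $i=1,2$, and are not very ample, lie in $O(T^{\rho-1})$ numerical classes.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we have $h^1(D)=0$ and $h^2(D-B)=h^0(K+B-D)=0$. So $D+B$ is $0$--regular, hence globally generated. In (ii) it follows that $H+K+2B$ is nef. On the other hand $H-K-4B$ is not nef, by Reider's theorem. Thus $H$ lies at bounded distance from the boundary of the nef cone, which is convex.
\end{proof}

\subsection{}
We say that a list of integers $\mu=(\mu_1,\ldots,\mu_n)$ \emph{kills} a line bundle $D$ on a surface $S$ if $D-\sum\mu_iE_i$ is acyclic on the blow--up of $S$ at $n$ general points. By semicontinuity it suffices to check this for one choice of distinct points.

Consider a smooth threefold, projective over a curve, with a fibre $V\cup W$ consisting of two smooth surfaces meeting transversally along $R$. For a line bundle $\M$ on it we have
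\begin{equation}\label{eq:deg}
0\longrightarrow\M|_W(-R)\longrightarrow\M|_{V\cup W}\longrightarrow\M|_V\longrightarrow0.
\end{equation}
Blowing up local sections through general points of $V$ and $W$, we see that if $\mu$ kills $\M|_V$ and $\nu$ kills $\M|_W(-R)$, then $(\mu,\nu)$ kills $\M$ on the general fibre. The first application is well known (cf. \cite{CM,Bi}).

\begin{lemma}\label{lem:point}
If $(\mu_1,\ldots,\mu_n)$ kills $D$ and $\nu$ kills $\O_{\PP^2}(\mu_1-1)$, then $(\nu,\mu_2,\ldots,\mu_n)$ kills $D$.
\end{lemma}

\begin{proof}
Blow up a general point of $S\times\{0\}$ in $S\times\mathbb A^1$, with exceptional plane $W$, and take $\M=D-\mu_1W$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $C\subset S$ be a smooth irreducible curve with $\O_C(C)\simeq\O_C(q_1+\cdots+q_e)$, where $e\geq0$ and the $q_j$ are distinct. Let $0\leq r\leq e$ and $c\geq1$. Suppose that $\mu$ kills $D$, and that $\nu$ kills the line bundle
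$$
G=D|_C(q_1+\cdots+q_r)\boxtimes\O_{\PP^1}(c-1)
$$
on $C\times\PP^1$. Then $(\mu,\nu,(c-1)^r,c^{e-r})$ kills $D+cC$.
\end{lemma}

\begin{proof}
Blow up $C\times\{0\}$ in $S\times\mathbb A^1$. The exceptional surface $p:W\to C$ has disjoint sections $R$ and $C_\infty\sim R+p^*\O_C(C)$. For $\M=D+cC-cW$ we get $\M|_V=D$ and
$$
\M|_W(-R)=(c-1)C_\infty+p^*(D+C)|_C.
$$
Blow up the points of $C_\infty$ over the $q_j$. Let $F_j$ be the exceptional curves and $F'_j=p^*q_j-F_j$. Contracting the $F_j'$ gives $C\times\PP^1$, and $C_\infty-\sum F_j$ is the pull--back of $\O_{\PP^1}(1)$. Hence
$$
\M|_W(-R)-(c-1)\sum_{j\leq r}F_j-c\sum_{j>r}F_j=G+\sum_{j>r}F'_j.
$$
The right hand side has the same cohomology as $G$, also after imposing $\nu$ at general points. So $(\nu,(c-1)^r,c^{e-r})$ kills $\M|_W(-R)$.
\end{proof}

\subsection{}
Let $\Lambda$ be the positive definite lattice $\mathsf E_8$, and set $Q(x)=\langle x,x\rangle/2$. The arithmetic input of the paper says that most vectors of $\Lambda$ are a side of a lattice triangle of almost any prescribed shape, provided they are primitive.

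\begin{proposition}\label{prop:tri}
Fix $\kappa>1$. There is a set $Z_T\subset\Lambda$ with $O(T^{38/5})$ elements and the following property. Let $y\in\Lambda\setminus Z_T$ be primitive, with $m=Q(y)\leq\kappa T^2$. Then, for all but $O(T^{8/5})$ of the pairs of integers $(s_1,s_2)$ with
\begin{equation}\label{eq:shape}
0\leq s_1\leq\kappa T^2,\qquad 4s_1m-(s_1+m-s_2)^2\geq T^4/\kappa,
\end{equation}
there are $\gg T^4$ decompositions $y=x_1+x_2$ in $\Lambda$ with $Q(x_i)=s_i$. The constants depend only on $\kappa$.
\end{proposition}

\begin{proof}
Set $\eta=T^{-1/5}$. Let $Z_T$ consist of the primitive $y$ with $Q(y)\leq\kappa T^2$ for which some point of $\Lambda\setminus\RR y$ has distance less than $\eta$ from the line $\RR y$. Such a $y$ lies in a primitive sublattice of rank two and covolume $O(\eta T)$. There are $O(\Delta^8)$ such sublattices of covolume at most $\Delta$ (see \cite{Sc}). A plane lattice of covolume $\Delta$ has $O(1+T^2/\Delta)$ primitive vectors of length $O(T)$, because two independent ones span a triangle of area at least $\Delta/2$. Summing over dyadic ranges of $\Delta$ gives $\#Z_T\ll T^2(\eta T)^7=T^{38/5}$.

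Now let $y$ be as in the statement, and write ${\bf e}(w)=e^{2\pi iw}$. The series
$$
\theta(\tau,z)=\sum_{x\in\Lambda}{\bf e}\big(Q(x)\tau+\langle x,y\rangle z\big)=\sum_{s,u}r(s,u)\,{\bf e}(s\tau+uz)
$$
is a Jacobi form of weight $4$ and index $m$ \cite[Thm. 7.1]{EZ}, and the number of decompositions is $r(s_1,s_1+m-s_2)$. As $y$ is primitive, the terms with $x\in\RR y$ add up to $\theta_0=\sum_{l\in\ZZ}{\bf e}(ml^2\tau+2mlz)$. We compare $\theta$ with the Jacobi Eisenstein series
$$
\mathcal G=\sum_{g\in\Gamma_\infty\backslash{\rm SL}_2(\ZZ)}\theta_0|_{4,m}\,g.
$$
By \cite[\S 2]{EZ}, for $4sm>u^2$ its coefficients are
\begin{equation}\label{eq:eis}
e(s,u)=c_0\,\frac{(4sm-u^2)^{5/2}}{m^3}\sum_{a\geq1}\frac{\#\{l\bmod a:\ ml^2+ul+s\equiv0\}}{a^3},
\end{equation}
with an absolute constant $c_0>0$. The last sum is at least $1$, so $e(s,u)\gg T^4$ in the range \eqref{eq:shape}.

Write $v=\operatorname{Im}\tau$ and $\operatorname{Im}z=bv$, and set $\|\phi\|=v^2e^{-2\pi mb^2v}|\phi|$. Then $\|\phi|_{4,m}\,g\|=\|\phi\|\circ g$, and the term of $\theta$ indexed by $x$ has norm $v^2e^{-2\pi vQ(x+by)}$. We claim that
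\begin{equation}\label{eq:sup}
\|\theta-\mathcal G\|\ll\eta^{-4}\quad\text{everywhere}.
\end{equation}
By invariance we may take $\tau$ in the standard fundamental domain, so $v\geq\sqrt3/2$. The points $x+by$ with $x\notin\RR y$ have length at least $\eta$ and mutual distances at least $\sqrt2$. At most one of them has length less than $1/2$. Hence
$$
\|\theta-\theta_0\|\leq v^2e^{-\pi v\eta^2}+O(1)\ll\eta^{-4}.
$$
Next, $\|\theta_0\|\ll v^2+v^{3/2}$ at all points, uniformly in $m$. Therefore
$$
\|\mathcal G-\theta_0\|\ll\sum_{g\notin\Gamma_\infty}\big((\operatorname{Im}g\tau)^2+(\operatorname{Im}g\tau)^{3/2}\big).
$$
These are convergent real analytic Eisenstein series without their leading terms, so they are bounded on the fundamental domain. This proves \eqref{eq:sup}.

Finally take $v=T^{-2}$ and $z$ real. Parseval's identity and \eqref{eq:sup} give
$$
\sum_{s\leq\kappa T^2}\ \sum_u|r(s,u)-e(s,u)|^2\ll T^8\eta^{-8}.
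$$
So $r(s,u)<e(s,u)/2$ for at most $O(\eta^{-8})=O(T^{8/5})$ pairs in the range \eqref{eq:shape}.
\end{proof}

\subsection{}
Recall that $\Lambda$ contains the lattice $\mathsf A_8=\{x\in\ZZ^9:\sum x_j=0\}$ with index three. In fact $\mathsf A_8=\{x\in\Lambda:\langle x,\omega\rangle\equiv0\bmod3\}$, where $\omega=\frac13(1,\ldots,1,-8)\in\Lambda$ and $Q(\omega)=4$.

\begin{lemma}\label{lem:a8}
Any two vectors of $\Lambda$ can be moved simultaneously into $\mathsf A_8$ by an isometry of $\Lambda$.
\end{lemma}

\begin{proof}
The quadric $Q=1$ in $\Lambda/3\Lambda$ has $3^7-3^3=2160$ points. The sublattice $\mathsf A_8$ has $|{\rm O}(\Lambda)|/(2\cdot9!)=960$ conjugates, so the orbit of $\omega$ gives $1920$ of these points. The other $240$ are the classes of the roots: a root is orthogonal to $126$ roots, whereas $\mathsf A_8$ contains only $72$.

The classes orthogonal to the two given vectors contain a subspace of dimension six. Its radical has dimension $0$, $1$ or $2$, and accordingly it contains at least $3^5-3^2$, $3(3^4-3^2)$ or $9(3^3-3)$ points of the quadric. This is at least $216$. At most $128$ of them are classes of roots, this being the largest size of a proper closed subsystem of $\mathsf E_8$. So one of them is conjugate to $\omega$.
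\end{proof}

\section{Acyclic line bundles on $X_{10}$}

On $X_{10}$ we set $f=(3;1^9,0)$. This class is nef, and $K=-f+E_{10}$. In this section we prove the following case of the SHGH conjecture.

\begin{proposition}\label{prop:acyclic}
Let $D$ be a line bundle on $X_{10}$ with $\chi(D)=0$, and set $\lambda=D\cdot f$, $\mu=D\cdot E_{10}$. Then $D$ is acyclic in each of the following cases:
\begin{itemize}
\item[(i)] $K\cdot D\in\{-1,0\}$;
\item[(ii)] $\lambda>0$ and $\mu\in\{j\lambda-1,j\lambda\}$ for some odd integer $j\geq1$.
\end{itemize}
\end{proposition}

Case (i) is classical (see \cite{Na,Ha}), but we need it on a special surface. Indecomposable elliptic ruled surfaces were used for interpolation at ten points by Petrakiev \cite{Pe}, and Pokora and Szemberg \cite{PS} use an obstructed negative curve to produce a nef class on $X_{10}$.

\begin{proof}
Fix $k\geq2$ and a smooth plane cubic $C$ with a flex as origin. Choose $\ZZ$--linearly independent points $p_1,\ldots,p_8,p_{10}$ of $C$, and choose $p_9\in C$ so that $p_1+\cdots+p_9$ has order $k$. Let $S$ be the blow--up of $p_1,\ldots,p_9$, and for $p\in S$ let $S_p$ be the blow--up of $S$ at $p$. On $S$ the system $|kf|$ is a Halphen pencil, whose general member is a smooth elliptic curve disjoint from $C$.

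We first prove (i) on $S_{p_{10}}$. There $C\sim-K$ and $C^2=-1$, and the only classes with trivial restriction to $C$ are the multiples of $kf$. For an irreducible curve $B\neq C$ set $\overline B=B+(B\cdot C)C$. Then $\overline B^2=B^2+(B\cdot C)^2\geq0$: if $B\cdot C>0$ this follows from $B^2\geq B\cdot C-2$, and otherwise $B$ is a multiple of $kf$. An effective class orthogonal to $C$ is a sum of classes $\overline B$, so it has non--negative square.

Now let $\chi(D)=K\cdot D=0$, so that $D^2=-2$. Then neither $D$ nor $-D$ is effective, hence $K-D=-D-C$ is not effective either, and $D$ is acyclic. If $K\cdot D=-1$, apply this to $K-D$. By semicontinuity (i) holds on $S_p$ for general $p\in S$, and on $X_{10}$.

We turn to (ii). As $K\cdot D=\mu-\lambda$, the case $j=1$ is contained in (i). Let $j=2k-1$ with $k\geq2$, and let $p\in S$ be general. The member of the pencil through $p$ gives a smooth elliptic curve $\Gamma\sim kf-E_{10}$ on $S_p$, with $\Gamma^2=-1$ and $K\cdot\Gamma=1$. Set
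$$
b=-D\cdot\Gamma=\mu-k\lambda\geq0,\qquad D'=D-(2b+1)\Gamma.
$$
Then $\chi(D')=0$ and $K\cdot D'=j\lambda-\mu-1\in\{-1,0\}$. So $D'$ is acyclic on $S_p$.

Let $\X$ be the one--parameter deformation of $S_p$ obtained by moving $p_9$ along $C$ and keeping the other nine points fixed. The normal bundle of $\Gamma$ in $\X$ sits in a sequence
$$
0\longrightarrow\O_\Gamma(\Gamma)\longrightarrow\N\longrightarrow\O_\Gamma\longrightarrow0.
$$
This does not split. Otherwise $\Gamma$ would extend to first order as a divisor of class $kf-E_{10}$ disjoint from $C$, and then $\O_C(3k)(-kp_1-\cdots-kp_9)$ would remain trivial to first order. This is impossible, since multiplication by $k$ on $C$ is \'etale. Thus $\N$ is stable of degree $-1$, and by \cite[Lemma 22]{At} the bundle $\N\otimes\N^\vee$ is a direct sum of $2$--torsion line bundles.

Blow up $\Gamma$ in $\X$, with exceptional surface $W$, and take $\M=D-(2b+1)W$ in \eqref{eq:deg}. Then $\M|_V=D'$, and $\M|_W(-R)$ has the same cohomology as $\operatorname{Sym}^{2b}\N^\vee\otimes D|_\Gamma$. The latter is a direct summand of
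$$
(\N\otimes\N^\vee)^{\otimes b}\otimes(D-b\Gamma)|_\Gamma.
$$
The line bundle $(D-b\Gamma)|_\Gamma$ has degree zero. It is of the form $N|_\Gamma(-k\lambda p)$, where $N\in\Pic(S)$ does not depend on $p$. So it is $2$--torsion for only finitely many $p$ on each smooth member of the pencil. For general $p$, therefore, $\M|_W(-R)$ is acyclic, and the assertion follows from \eqref{eq:deg}.
\end{proof}

\section{Ulrich line bundles on $X_n$}

We begin with the polarizations for which Ulrich line bundles are rare.

\begin{thm}\label{thm:zero}
Let $n\geq2$, and let $U\subset\Num(X_n)_\RR$ be a ball of ample classes $H$ with $K\cdot H<0$. The very ample classes that carry an Ulrich line bundle have density zero in $U$.
\end{thm}

If $n\leq9$, then $-K$ is effective and this applies to the whole ample cone.

\begin{proof}
We may assume that the hypotheses hold on the closure of $U$. Let $H\in TU$ satisfy \eqref{eq:sum}, and set $\xi=D_1-D_2$. The condition $\chi(D)=0$ reads
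\begin{equation}\label{eq:quadric}
(2D-K)^2=1-n,
\end{equation}
and $2D_i-K=H\pm\xi$. So $\xi\cdot H=0$ and $\xi^2=1-n-H^2$. By the Hodge index theorem $D_1$ and $D_2$ have norm $O(T)$. Moreover $D_i\cdot H\gg T^2$, and one of them, which we call $D$, has $-K\cdot D\gg T$. We claim that there are only $O(T)$ possibilities for $D$.

Take a sequence of such classes with $T\to\infty$ and $D/T\to P$. Then $P^2=0$, $P\cdot L>0$ and $K\cdot P<0$, and $P$ is nef by Lemma \ref{lem:va}(i). By the cone theorem, $P$ is the sum of a pseudoeffective class and a positive multiple of a $(-1)$--curve, and this curve is orthogonal to $P$. Contract it and repeat until a Hirzebruch surface is reached. We find that $P=tR$, where $R$ is the class of a fibre of a ruling of $X_n$. Since $2t=-K\cdot P$ is bounded below and $P$ is bounded, $R$ lies in a finite set depending only on $U$.

We have $h:=D\cdot R=o(T)$. If $C$ is a component of a fibre, then $h^2(D-C)=0$ for large $T$, so $h^1(D|_C)=0$ and $D\cdot C\geq-1$. Hence $|D\cdot C|\ll|h|+1$ for all such $C$. These numbers determine $D$ modulo $R$, so $D=aR+D_0$, with $D_0$ of norm $O(|h|+1)$ and $a\asymp T$. Now
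$$
0=\chi(D)=a(h+1)+O\big((|h|+1)^2\big)
$$
forces $h=-1$ for large $T$, and then the norm of $D_0$ is bounded in terms of $R$. Thus for large $T$ all the classes $D$ lie in finitely many sets $D_0+\ZZ R$. This proves the claim.

For the class $(d;m_1,\ldots,m_n)$, equation \eqref{eq:quadric} is
$$
(2d+3)^2-(2m_1+1)^2=4\sum_{i\geq2}m_i(m_i+1).
$$
The right hand side vanishes for finitely many $(m_2,\ldots,m_n)$. By the divisor bound there are $O(T^{n-1/2})$ solutions of norm $O(T)$. So there are $O(T^{n+1/2})$ possibilities for $H$, among $\asymp T^{n+1}$ classes.
\end{proof}

On the other side of the hyperplane $K^\perp$ the picture changes. Consider the cone
$$
\mathcal C=\{H\in\Num(X_{10})_\RR:\ H\cdot L>0,\ \ K\cdot H>0,\ \ H^2>3(K\cdot H)^2\}.
$$

\begin{thm}\label{thm:ten}
The very ample classes $H$ on $X_{10}$ that carry more than $(H^2)^2$ Ulrich line bundles have lower density at least $1/\zeta(8)>0.995$ in every ball contained in $\mathcal C$.
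\end{thm}

\begin{proof}
The orthogonal complement of $f,E_9,E_{10}$ is $\Lambda$ with the opposite form. Write a class as
$$
[\lambda,t,x,\mu]=\lambda E_9+tf+x-\mu E_{10},\qquad x\in\Lambda.
$$
Its products with $f$ and $E_{10}$ are $\lambda$ and $\mu$, and its square is $2\lambda t-\lambda^2-\mu^2-2Q(x)$. It has $\chi=0$ if and only if
\begin{equation}\label{eq:s}
Q(x)=s(\lambda,t,\mu):=1+\lambda t-\frac{\lambda(\lambda-1)}2-\frac{\mu(\mu+1)}2.
\end{equation}

By Vitali's covering theorem it suffices to treat small balls $U$ around almost every point $H_0=[\lambda,t,y,\mu]$ of $\mathcal C$. Set $\delta=K\cdot H_0=\mu-\lambda>0$. The lattice $K^\perp$ is the Enriques lattice, and we use two facts about its Weyl group. It acts on $X_{10}$ by Cremona changes of basis, so it preserves acyclicity and very ampleness \cite{Na}. It also moves any $P$ in the positive cone of $K^\perp_\RR$ to a class with $0<P\cdot f\leq\sqrt{P^2}$; see \cite[\S 2.5 and Cor. 2.7.1]{CD} for integral $P$, from which the real case follows by continuity. Applying this to $P=H_0+\delta K$, we may choose the basis so that
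$$
0<\lambda\leq\sqrt{H_0^2+\delta^2}.
$$
Discarding a set of measure zero, we may assume that $y\neq0$ and that $j<\mu/\lambda<j+2$ for an odd integer $j\geq1$.

We first solve the problem over $\RR$. Define positive numbers by
$$
\lambda_1+\lambda_2=\lambda,\qquad\mu_1=j\lambda_1,\qquad\mu_2=(j+2)\lambda_2,\qquad\mu_1+\mu_2=\mu.
$$
We claim that
\begin{equation}\label{eq:ineq}
H_0^2>4\lambda_1\lambda_2.
\end{equation}
If $j=1$, then $4\lambda_1\lambda_2=2\delta\lambda-\delta^2$. As $H_0^2+\delta^2$ is greater than $4\delta^2$ and at least $\lambda^2$, it is greater than $2\delta\lambda$. If $j\geq3$, then $\delta>2\lambda$ and $4\lambda_1\lambda_2\leq\lambda^2<\delta^2$. So \eqref{eq:ineq} holds in both cases.

For $z\in\Lambda_\RR$ orthogonal to $y$ put $x_1=\frac{\lambda_1}\lambda y+z$ and $x_2=\frac{\lambda_2}\lambda y-z$, and choose $t_i^0$ so that $[\lambda_i,t_i^0,x_i,\mu_i]$ has square zero. These two classes add up to $H_0$ if and only if
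$$
\frac{2\lambda^2}{\lambda_1\lambda_2}\,Q(z)=H_0^2-4\lambda_1\lambda_2.
$$
By \eqref{eq:ineq} there is a solution $z\neq0$, and then $x_1$ and $y$ are linearly independent.

Now let $H\in TU$ be integral, and change notation by writing $K+H=[\lambda,t,y,\mu]$. Set
$$
\lambda_2=\Big\lceil\frac{\mu-j\lambda}2\Big\rceil,\qquad\lambda_1=\lambda-\lambda_2,\qquad\mu_2=(j+2)\lambda_2,\qquad\mu_1=\mu-\mu_2.
$$
Then $\lambda_i\asymp T$ and $\mu_1\in\{j\lambda_1-1,j\lambda_1\}$. Let $I$ be a small interval around $t_1^0$. For an integer $t_1\in TI$ set $t_2=t-t_1$ and $s_i=s(\lambda_i,t_i,\mu_i)$. If $U$ and $I$ are small, the linear independence found above shows that \eqref{eq:shape} holds with a fixed $\kappa$. By \eqref{eq:s} and Proposition \ref{prop:acyclic}(ii), every decomposition $y=x_1+x_2$ in $\Lambda$ with $Q(x_i)=s_i$ gives a solution $D_i=[\lambda_i,t_i,x_i,\mu_i]$ of \eqref{eq:sum}.

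Fix $\lambda$, $\mu$ and a primitive $y\notin Z_T$. The map $(t,t_1)\mapsto(s_1,s_2)$ is injective. By Proposition \ref{prop:tri}, for all but $O(T^{3/5})$ values of $t$, at least half of the integers $t_1\in TI$ give $\gg T^4$ solutions each. Together with Lemma \ref{lem:va}(ii), applied with $P=f$, this shows the following. Apart from $o(T^{11})$ exceptions, every $H\in TU$ for which $y$ is primitive is very ample and carries $\gg T^5$ Ulrich line bundles. Since $(H^2)^2\ll T^4$ and the primitive vectors of $\Lambda$ have density $1/\zeta(8)$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:stable}
The same bound holds for the very ample classes on $X_{10}$ that carry slope--stable Ulrich bundles of every rank $r\geq1$.
\end{corollary}

\begin{proof}
Among the $\gg T^4$ solutions found above for one value of $t_1$, there are two whose Ulrich line bundles differ by a class $z\in\Lambda$ with $Q(z)\geq4$. This class comes from the Del Pezzo surface $X_8$ and has anticanonical degree zero there. Hence $h^0(\pm z)=h^2(\pm z)=0$ and $h^1(\pm z)=Q(z)-1\geq3$. These are the only properties of a pair of Ulrich line bundles used in \cite[\S 4]{CFK}, where slope--stable Ulrich bundles of every rank are obtained by deforming iterated extensions of such a pair.
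\end{proof}

\begin{remark}
The density in Theorem \ref{thm:ten} cannot be $1$: if $H=2H'$, the equation $(2D_1-K-H)\cdot H=0$ forces $K\cdot H'$ to be even. The SHGH conjecture predicts that all classes with $H\cdot L>0$, $K\cdot H>0$ and $H^2>0$ are ample. On each line parallel to $K$, the cone $\mathcal C$ occupies half of this region. We do not treat the other half.
\end{remark}

\section{Ulrich line bundles on $Y_n$}

In this section we prove:

\begin{thm}\label{thm:general}
Let $Y$ be a smooth complex projective surface. There is an $n_0$ such that, for every $n\geq n_0$, the classes of very ample line bundles on $Y_n$ that carry an Ulrich line bundle have positive lower density in the unit ball of $\Num(Y_n)_\RR$.
\end{thm}

We first kill all the line bundles in a suitable family of full rank with a bounded number of points, whose multiplicities we do not control. We then replace these points by others, so that the sums of the multiplicities fill a set of positive density.

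\begin{lemma}\label{lem:quadric}
If $a,c$ are large and $a/c$ is close enough to $1$, then $\O_{\PP^1\times\PP^1}(a-1,c-1)$ is killed by nine integers between $c/10$ and $c$.
\end{lemma}

\begin{proof}
The blow--up of $\PP^1\times\PP^1$ at nine very general points is $X_{10}$. By Proposition \ref{prop:acyclic}(i) it suffices to solve
$$
\sum\nu_i=\sigma:=2(a+c-2),\qquad\sum\nu_i^2=2(a-1)(c-1)+2.
$$
Take $b=\lfloor\sigma/9\rfloor$ and $\nu=(b+u_1,b-u_1,\ldots,b+u_4,b-u_4,\sigma-8b)$. The second equation prescribes $u_1^2+\cdots+u_4^2$ as an integer whose ratio to $c^2$ is close to $1/9$, and it is solvable by Lagrange's theorem. The bounds follow, since $b/c$ is close to $4/9$.
\end{proof}

Let $A$ be ample on $Y$. By Kodaira vanishing, $K+A$ is killed by $h^0(K+A)$ simple points. So there is a blow--up $S$ of $Y$ at distinct points with an acyclic line bundle $D_0$. Choose smooth very ample curves $C_1,\ldots,C_\rho$ on $S$ forming a basis of $\Num(S)_\RR$, with $h^1(D_0-C_1)=h^1(D_0+C_1)=0$.

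\begin{proposition}\label{prop:kill}
There are an integer $N$ and an open ball $U\subset\RR^\rho_{>0}$ such that, for large $T$ and every $c\in\ZZ^\rho\cap TU$, the line bundle $D_0+\sum c_iC_i$ is killed by $N$ positive integers, all of them $\asymp T$.
\end{proposition}

\begin{proof}
Let $U$ be a small ball around the point $c^0$ defined by
$$
c^0_1=1,\qquad c_i^0=\sum_{l<i}c_l^0\,C_l\cdot C_i\quad\text{for }i\geq2.
$$
We add the curves one at a time by Lemma \ref{lem:curve}.

Let $C=C_1$, and let $q_1+\cdots+q_e\in|\O_C(C)|$ be reduced. Our assumptions give $h^0(D_0|_C)=0$ and $h^1((D_0+C)|_C)=0$. So the coboundary $\bigoplus_j\CC_{q_j}\to H^1(D_0|_C)$ is surjective. After reordering, the first $r$ summands map isomorphically, which means that $D_0|_C(q_1+\cdots+q_r)$ is acyclic. Hence $((c_1-1)^r,c_1^{e-r})$ kills $D_0+c_1C_1$.

Let $i\geq2$, $C=C_i$ and $D=D_0+\sum_{l<i}c_lC_l$. The line bundle $D|_C$ is non--special. Set $a=h^0(D|_C)$; then $a/c_i$ is close to $1$. A general point $p\in C$ is not an inflection point of the complete series of $D|_C$, so $D|_C(-ap)\boxtimes\O(c_i-1)$ is acyclic on $C\times\PP^1$. Apply Lemma \ref{lem:curve} to this bundle and to $a$ times the curve $\{p\}\times\PP^1$, for which $e=0$. It shows that the nine integers given by Lemma \ref{lem:quadric} kill $D|_C\boxtimes\O(c_i-1)$. Now apply Lemma \ref{lem:curve} on $S$, with $r=0$. It shows that $D+c_iC$ is killed by the list already found for $D$, these nine integers, and $C^2$ copies of $c_i$.
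\end{proof}

\begin{proposition}\label{prop:fill}
Let $l\geq10$ with $l\equiv1\bmod9$, and let $d_1,d_2\asymp T$ be positive integers. There are $\gg T^l$ vectors in $\ZZ^l$ of the form $\nu_1+\nu_2$, where $\nu_i$ has norm $O(T)$ and kills $\O_{\PP^2}(d_i)$. The constants depend only on $l$ and on the bounds for $d_i/T$.
\end{proposition}

\begin{proof}
First let $l=10$. In this case we will also arrange that the last entries of $\nu_1$ and $\nu_2$ are positive and $\asymp T$. By compactness we may assume that each $d_i/T$ stays close to a fixed positive number. Set $j_1=1$ and $j_2=3$. For $c_i\in\ZZ$ and $x_i=(x_{i1},\ldots,x_{i9})\in\mathsf A_8$ put
$$
\lambda_i=3d_i-9c_i,\qquad\nu_i=(c_i+x_{i1},\ldots,c_i+x_{i9},\,j_i\lambda_i).
$$
The class $(d_i;\nu_i)$ has product $\lambda_i$ with $f$. It has $\chi=0$ if and only if
$$
Q(x_i)=s_i:=\frac{(d_i+1)(d_i+2)-9c_i(c_i+1)-j_i\lambda_i(j_i\lambda_i+1)}2.
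$$
If this holds and $\lambda_i>0$, then $\nu_i$ kills $\O_{\PP^2}(d_i)$ by Proposition \ref{prop:acyclic}(ii). We have
$$
2s_i=\lambda_i\Big(\frac23d_i-\Big(j_i^2+\frac19\Big)\lambda_i\Big)+O(T).
$$
Let $c_i$ run over the $\asymp T$ integers for which $\lambda_i/d_i$ lies in a small interval around $1/20$. Then $s_i/T^2$ is close to a constant $\sigma_i>0$, and each value of $s_i$ is taken at most twice. Let $y$ run over the $\asymp T^8$ primitive vectors of $\Lambda\setminus Z_T$ with $Q(y)/T^2$ close to $\sigma_1+\sigma_2$. Then \eqref{eq:shape} holds. By Proposition \ref{prop:tri} there are $\gg T^{10}$ triples $(c_1,c_2,y)$ such that $y=x_1+x_2$ with $x_i\in\Lambda$ and $Q(x_i)=s_i$. By Lemma \ref{lem:a8} and the finiteness of ${\rm O}(\Lambda)$, the same is true with $x_i\in\mathsf A_8$.

The first nine entries of $\nu_1+\nu_2$ determine $c_1+c_2$ and $y$, and the last one determines $c_1+3c_2$. So distinct triples give distinct vectors, which settles the case $l=10$.

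For $l>10$ we use induction. The vectors just constructed have $\gg T^9$ distinct projections to the first nine coordinates. For each projection choose one pair $\nu_1,\nu_2$, with last entries $\mu_1,\mu_2$. By Lemma \ref{lem:point} we may replace $\mu_i$ by any list killing $\O_{\PP^2}(\mu_i-1)$. The statement for $l-9$ provides $\gg T^{l-9}$ distinct sums of such lists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The number $N$ in Proposition \ref{prop:kill} can be replaced by $N+8u$ for any $u\geq0$. Indeed, by Proposition \ref{prop:acyclic}(i) the classes
$$
(3t;t+1,t-1,t^7),\qquad(3t+1;(t+1)^3,t^6),\qquad(3t+2;(t+1)^6,t^3)
$$
are acyclic, so Lemma \ref{lem:point} replaces any one multiplicity by nine of comparable size.

Fix $u,v\geq0$, and set $N'=N+8u$ and $M=10N'+9v$. Fix one $c^*\in\ZZ^\rho\cap TU$ and let $c\in\ZZ^\rho\cap TU$ vary. Choose lists $(\mu_1,\ldots,\mu_{N'})$ and $(\mu^*_1,\ldots,\mu^*_{N'})$ of integers $\asymp T$ that kill, respectively,
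$$
D=D_0+\sum c_iC_i\qquad\text{and}\qquad D^*=D_0+\sum c_i^*C_i.
$$
Apply Proposition \ref{prop:fill} to each pair of degrees $(\mu_k-1,\mu_k^*-1)$, with $l=10+9v$ for $k=1$ and $l=10$ otherwise, and substitute by Lemma \ref{lem:point}. We obtain $\gg T^M$ vectors $h\in\ZZ^M$ of norm $O(T)$ such that $D+D^*-\sum h_kE_k$ is a sum of two acyclic line bundles on $S_M$. As $c$ varies, this gives $\gg T^{\rho+M}$ distinct numerical classes of norm $O(T)$.

The surface $S_M$ is a blow--up of $Y$ at $n=h^0(K+A)+M$ distinct points, and it has Picard number $\rho+M$. Only countably many line bundles are involved, so by semicontinuity they all remain acyclic on $Y_n$. Thus $\gg T^{\rho+M}$ classes of norm $O(T)$ on $Y_n$ contain a line bundle $H$ satisfying \eqref{eq:sum}. Both summands have degree $\gg T$ on the pull--back $P$ of $A$. By Lemma \ref{lem:va}(ii), in all but $O(T^{\rho+M-1})$ of these classes $H$ is very ample, and then it carries an Ulrich line bundle. This proves the theorem for this value of $n$. Finally, $M=10N+80u+9v$ takes all sufficiently large values.
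\end{proof}

\end{document}
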